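# Nonamenability of Nielsen graphs by repeating one move

Claude

*Autonomous unpublished manuscript*

**Abstract.** Myropolska and Nagnibeda proved that the Nielsen graph $N_n(G)$ is nonamenable for all $n\ge\max\{2,\operatorname{rank}G\}$ when $G$ maps onto $\mathbb Z$, and for large $n$ when $G$ is infinite and elementary amenable. We prove the first theorem by a single count: repeat a suitable Nielsen move until it leaves a given finite set, and note that each boundary edge is reached at most three times. The same count proves the second theorem. All proofs are self-contained.

## 1. Statements

Let $G$ be a finitely generated group and let $n\ge \operatorname{rank}G$. The vertices of the *Nielsen graph* $N_n(G)$ are the generating tuples $g=(g_1,\dots,g_n)$ of $G$. Its edges join $g$ to $tg$, where $t$ is one of the following *moves*:

- for each $i\ne j$, the four *$(i,j)$-moves*, which replace $g_i$ by $g_ig_j^{\pm1}$ or $g_j^{\pm1}g_i$;
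- for each $i$, the inversion of $g_i$.

Each move permutes the vertices, and its inverse is a move. The edges leaving a set $S$ of vertices are identified with the elements of
$$\partial S=\{(g,t): g\in S,\ t\text{ a move},\ tg\notin S\}.$$
The *Cheeger constant* is $h(N_n(G))=\inf|\partial S|/|S|$, over all finite nonempty $S$. If it is positive, then every connected component is infinite and nonamenable, so $N_n(G)$ is nonamenable in the sense of [MN].

**Theorem 1.** *If $G$ maps onto $\mathbb Z$ and $n\ge\max\{2,\operatorname{rank}G\}$, then*
$$h(N_n(G))\ge \tfrac43(n-1).$$

**Theorem 2.** *Suppose that $G$ maps onto a group $H$ with a normal subgroup $A\cong\mathbb Z^d$, $d\ge1$, of finite index $m$. If $n\ge\max\{\lfloor\log_2m\rfloor+2,\ \operatorname{rank}G\}$, then*
$$h(N_n(G))\ge\tfrac14(2n)^{-8m}.$$

**Proposition 3.** *Every infinite finitely generated elementary amenable group maps onto such a group $H$.*

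Theorem 1 implies the main theorem, Theorem 1.1, of [MN]. Theorem 2 and Proposition 3 imply its companion, Theorem 1.2 of [MN], whose hypothesis $n\ge\operatorname{rank}G+\log_2m+1$ implies ours. We do not treat the separate results of [MN] on relatively free groups.

## 2. Earlier proofs, and what is new

**Myropolska and Nagnibeda** [MN] construct a forest in $N_n(\mathbb Z)$ by a case analysis and obtain $h(N_n(\mathbb Z))\ge 1/(2n+1)$. They pass to $G$ by graph coverings and Kesten's criterion. For elementary amenable groups they also use the structure theory of just-infinite groups.

**Malyshev** [M] treats all virtually indicable groups, that is, groups with a finite-index subgroup mapping onto $\mathbb Z$. His is the simplest earlier proof of both theorems that I know. It has the following steps.

1. Find four binary trees in $N_2(\mathbb Z)$ that cover all but four vertices.
2. Prove that nonamenability passes along injective Lipschitz maps with coarsely dense image.
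3. Prove that it lifts along group epimorphisms, using Kesten's spectral criterion.
4. Bring any tuple, in boundedly many moves, into an embedded copy of some $N_2(\mathbb Z^k)$.
5. Show that infinite finitely generated elementary amenable groups are virtually indicable, using Chou's description of that class.

The range of $n$ in Theorem 2 is essentially the one that his proof gives.

For the case $G=\mathbb Z$, $n=2$, there is a short argument of **Lee** [L, §2], who credits Linial and London. He divides the plane into four half-open quadrants and shows that two shears map each quadrant to disjoint subsets of itself.

Finally, $\operatorname{Aut}F_n$ is now known to have **property (T)** for $n\ge4$ [KNO, KKN, N]. This makes every infinite component of $N_n(G)$ nonamenable for those $n$. The proofs are computer-assisted. In 2026, computer-free proofs for sufficiently large $n$ were given by Nitsche and by Sauer and Schesler (see [SS]). This route is much deeper, and it is unavailable for $n=2,3$, where property (T) fails.

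**What is new** is the proof by the count in Section 3. It replaces steps 1–3 for both theorems, and step 4 as well for Theorem 1. It takes place directly in $N_n(G)$, for all $n$ at once. It needs no trees, quadrants, exceptional vertices, coverings, comparison lemmas or random walks. It also improves the bound $1/(2n+1)$ to one of order $n$, which is the correct order.

The region $|a|\le|b|$ used below, and its images under shears, are familiar from proofs of relative property (T) for $\mathrm{SL}_2(\mathbb Z)\ltimes\mathbb Z^2$ [B, S]. The preliminary moves in Section 4 follow [M] and [MN]. Proposition 3 is known from the same papers. Our proof of it is Malyshev's, modified so that Chou's theorem is not needed.

## 3. Proof of Theorem 1

Let $\pi:G\to\mathbb Z$ be onto. For a vertex $g$ and an $(i,j)$-move $t$, put $a=\pi(g_i)$ and $b=\pi(g_j)$. Call the pair $(g,t)$ *good* if
$$b\neq0\quad\text{and}\quad |a|\le|b|.$$
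Applying $t^k$ fixes $b$ and replaces $a$ by $a\pm kb$, with a sign depending only on $t$. An arithmetic progression with difference $b\ne0$ has distinct terms, and at most three of them have absolute value at most $|b|$. Hence:

> $(\ast)$ If $(g,t)$ is good, then the vertices $t^kg$, $k\in\mathbb Z$, are distinct, and at most three of them form a good pair with $t$.

Every vertex $g$ belongs to at least $4(n-1)$ good pairs. Indeed, choose $j$ with $|\pi(g_j)|$ maximal. This maximum is nonzero because $g$ generates $G$, so every $(i,j)$-move with $i\ne j$ will do.

Let $S$ be a finite set of vertices. For each good pair $(g,t)$ with $g\in S$, the sequence $g,tg,t^2g,\dots$ must leave $S$. Assign to $(g,t)$ the edge $(t^kg,t)\in\partial S$ by which it first leaves. This edge determines both $t$ and the $t$-orbit of $g$, so by $(\ast)$ it is assigned to at most three pairs. Therefore
$$4(n-1)\,|S|\le 3\,|\partial S|.\qquad\blacksquare$$

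## 4. Proof of Theorem 2

Let $\pi:G\to H$ be onto, and give $A\cong\mathbb Z^d$ the Euclidean norm. Define good pairs as before, requiring in addition that $a,b\in A$. Statement $(\ast)$ still holds: by the triangle inequality, any two integers $k$ with $|a+kb|\le|b|$ differ by at most $2$.

**Every vertex $g$ is within $4m$ moves of a vertex that belongs to a good pair.** Choose a minimal set of entries of $g$ whose images generate $H/A$. Adding these entries one at a time at least doubles the subgroup generated at each step, so there are at most $\lfloor\log_2m\rfloor\le n-2$ of them. After relabelling the indices, we may therefore assume that the images of $g_3,\dots,g_n$ generate $H/A$.

By a *word* we mean a word in $g_3^{\pm1},\dots,g_n^{\pm1}$. Multiplying $g_1$ or $g_2$ by a word of length $\ell$ takes $\ell$ moves. Every element of $H/A$ is represented by a word of length less than $m$. So in fewer than $2m$ moves we can arrange that $\pi(g_1),\pi(g_2)\in A$.

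Suppose that these two elements are both trivial. Then $\pi(g_3),\dots,\pi(g_n)$ generate the infinite group $H$, so the words of length at most $m$ represent more than $m$ elements of $H$. Two of these elements lie in the same coset of $A$. Hence some word of length at most $2m$ represents a nontrivial element of $A$. Multiply $g_2$ by this word.

In either case, $\pi(g_1)$ and $\pi(g_2)$ now lie in $A$ and are not both trivial. The resulting vertex forms a good pair with a $(1,2)$-move or a $(2,1)$-move.

**The count.** Let $S$ be a finite set of vertices. From each $g\in S$, walk at most $4m$ steps to a vertex $g'$ that belongs to a good pair $(g',t)$, and continue along $tg',t^2g',\dots$. By $(\ast)$ this walk leaves $S$. Assign to $g$ the edge $(x,s)\in\partial S$ by which it first leaves.

If this happens before the walk reaches $g'$, then $g$ is within distance $4m$ of $x$. Otherwise $s=t$, and $g'$ is one of the at most three vertices in the $s$-orbit of $x$ that form a good pair with $s$. So all vertices to which $(x,s)$ is assigned lie in at most four balls of radius $4m$.

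There are fewer than $4n^2$ moves, so each of these balls has at most $(4n^2)^{4m}=(2n)^{8m}$ vertices. Thus $|S|\le4(2n)^{8m}|\partial S|$. $\blacksquare$

## 5. Proof of Proposition 3

The elementary amenable groups form the smallest class that contains the finite and the abelian groups and is closed under subgroups, quotients, direct limits and extensions. A *section* of a group is a quotient of one of its subgroups. Let $\mathcal C$ be the class of groups all of whose infinite finitely generated sections are virtually indicable.

The class $\mathcal C$ contains the finite and the abelian groups, and it is closed under subgroups and quotients. It is closed under direct limits, because a finitely generated section of a direct limit is a section of one of the terms (lift the generators).

For extensions, suppose that $N\trianglelefteq E$ and that $N$ and $E/N$ are in $\mathcal C$. Let $L\le E$, and let $f:L\to P$ be onto, with $P$ infinite and finitely generated. The normal subgroup $P_0=f(L\cap N)$ of $P$ is a section of $N$, and $P/P_0$ is a section of $E/N$.

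- If $P/P_0$ is infinite, then it is virtually indicable, and hence so is $P$.
- Otherwise $P_0$ has finite index, so it is infinite and finitely generated. It is therefore virtually indicable, and hence so is $P$.

Thus $\mathcal C$ contains every elementary amenable group.

In particular, an infinite finitely generated elementary amenable group $G$ has a finite-index subgroup that maps onto $\mathbb Z$. The normal core $K$ of this subgroup has finite index, so it is finitely generated and has infinite abelianization. Let $M\le K$ be the preimage of the torsion subgroup of $K/[K,K]$. Then $M$ is characteristic in $K$, hence normal in $G$, and $K/M\cong\mathbb Z^d$ with $d\ge1$. Take $H=G/M$ and $A=K/M$. $\blacksquare$

## 6. Remark on the constant

The set $S=\{(\pm1,0,\dots,0)\}$ shows that $h(N_n(\mathbb Z))\le4(n-1)$. So the bound in Theorem 1 has the correct order.

Its constant improves if good pairs with $|a|=|b|$ receive weight $\frac12$ and the other good pairs receive weight $1$. Each vertex still has total weight at least $4(n-1)$, since in a tie both the $(i,j)$-moves and the $(j,i)$-moves are good. Each orbit in $(\ast)$ has total weight $2$: this is $\frac12+1+\frac12$ if $b$ divides $a$, and $1+1$ otherwise. Hence, under the hypotheses of Theorem 1,
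$$h(N_n(G))\ge2(n-1).$$
Equality holds for $N_2(\mathbb Z)$, where the set of eight nonzero vectors in $\{-1,0,1\}^2$ has $16$ boundary edges.
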